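\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\d{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\torig}{\overline t_{\mathrm{orig}}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\PST}{\mathrm{PST}}
\newcommand{\hS}{\widehat S}
\newcommand{\hJ}{\widehat J}
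\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Open descendant potentials and Virasoro constraints]{Open descendant potentials beyond semisimplicity and open Virasoro constraints in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a genus expansion for every solution $F^o$ to the open WDVV equations that admits a unit and satisfies $\d_s^2F^o\ne0$ at the base point, over an arbitrary cohomological field theory. The closed theory need not be semisimple. In the homogeneous case we prove that the closed Virasoro constraints imply the open ones in all genera. This establishes the constraints conjectured by Basalaev and Buryak, with one constant corrected. For generically semisimple theories we prove uniqueness, and we show that a single condition in genus $1$ decides whether the potentials of all genera extend across the hypersurface $\d_s^2F^o=0$.
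\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The closed and open WDVV equations}

Fix $N\ge1$, a symmetric nondegenerate $N\times N$ matrix $\eta$, and a point $\torig\in\mbC^{N+1}$. Let $\cR$ be the ring of formal functions of $t^1,\ldots,t^{N+1}$ at $\torig$, and write $s:=t^{N+1}$. Take $F^c,F^o\in\cR$, with $F^c$ independent of $s$, and denote their partial derivatives by subscripts. Define a commutative product on $\mbC^{N+1}$ by
$$
e_\alpha\circ e_\beta:=F^c_{\alpha\beta\nu}\eta^{\nu\rho}e_\rho+F^o_{\alpha\beta}e_{N+1}.
$$
Its associativity is the system of \emph{closed and open WDVV equations} \cite{Dub96,HS12}. We always assume that the product has a constant unit $A=A^\alpha e_\alpha$. The system contains the equations
\begin{equation}\label{eq:WDVV}
F^c_{\alpha\beta\nu}\eta^{\nu\rho}F^o_{\rho s}+F^o_{\alpha\beta}F^o_{ss}=F^o_{\alpha s}F^o_{\beta s},
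\end{equation}
which say that $\chi\colon e_\alpha\mapsto F^o_{\alpha s}$ is a character of the algebra. The vector $e_{N+1}$ spans an ideal, and the quotient is the Frobenius algebra of $F^c$. Hence the pair $(F^c,F^o)$ is semisimple at a point exactly when $F^c$ is semisimple and $F^o_{ss}\ne0$ there.

\subsection{Genus expansions}

Let $\cF^c=\sum_{g\ge0}\eps^{2g-2}\cF^c_g$ be a total descendant potential of a cohomological field theory (CohFT) with a flat unit \cite{KM94}. Let $\cF^o_0\in\cR[[t^*_{\ge1}]]$ be an open descendant potential in genus $0$ that extends $\cF^c_0$. The definitions are recalled in Section~\ref{section:genus0}. The restrictions $F^c,F^o$ of $\cF^c_0,\cF^o_0$ to $t^*_{\ge1}=0$ solve the WDVV equations, and every solution $F^o$ over $F^c$ arises in this way.

A \emph{genus expansion} of $\cF^o_0$ is a series $\cF^o=\sum_{g\ge0}\eps^{g-1}\cF^o_g$ with $\cF^o_g\in\cR[[t^*_{\ge1}]]$. Put $q^\alpha_a:=t^\alpha_a-A^\alpha\delta_{a,1}$, $\d_{\alpha,a}:=\frac{\d}{\d t^\alpha_a}$, and
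$$
P_{\alpha,a}:=\d_{\alpha,a+1}-(\d_{\alpha,a}\d_{\nu,0}\cF^c_0)\eta^{\nu\rho}\d_{\rho,0}-(\d_{\alpha,a}\cF^o_0)\d_s.
$$
A genus expansion is expected to satisfy the open topological recursion relations (TRR) in genus $0$ and $1$, the open string equation, and the open dilaton equation:
\begin{gather}
P_{\alpha,a}\d_{\beta,b}\cF^o_0=0,\label{eq:TRR0}\\
P_{\alpha,a}\cF^o_1=\tfrac12\d_{\alpha,a}\d_s\cF^o_0,\label{eq:TRR1}\\
\sum_{a\ge0}q^\alpha_{a+1}\d_{\alpha,a}\cF^o+\eps^{-1}s=0,\label{eq:string}\\
\sum_{a\ge0}q^\alpha_a\d_{\alpha,a}\cF^o+\eps\d_\eps\cF^o+\tfrac12=0.\label{eq:dilaton}
\end{gather}
Alexandrov, Basalaev, and Buryak \cite[Theorems 1 and 2]{ABB23} constructed such expansions for the pairs $(F^c,F^o)$ that are semisimple at $\torig$. They act by open Givental groups $G^o_{N+1,\pm}$ on the Pandharipande--Solomon--Tessler potential $\cF^\PST$ \cite{PST14}. Relation \eqref{eq:TRR1} has since been proved geometrically in open $r$-spin theory \cite{TZ26}.

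These equations leave much freedom. Relation \eqref{eq:TRR1} only expresses $\cF^o_1$ through the function $G^o:=\cF^o_1|_{t^*_{\ge1}=0}$ \cite{BrB21}, and for $g\ge2$ only \eqref{eq:string} and \eqref{eq:dilaton} remain.

\subsection{The open Virasoro constraints}

For homogeneous $(\cF^c_0,\cF^o_0)$, Basalaev and Buryak \cite{BB19} extended the closed Virasoro operators $L_m$ of \cite{DZ99} to operators $\cL_m$, $m\ge-1$. These contain the term
$$
\frac34\left(\delta_{m,0}+\eps(m+1)!\frac{\d}{\d t^{N+1}_{m-1}}\right),
$$
which is invisible in genus $0$. We denote by $\cL^\gamma_m$ the same operator with $\frac34$ replaced by a number~$\gamma$. The closed and open Virasoro constraints are
\begin{align}
L_m\exp(\cF^c)&=0,\quad m\ge-1,\label{eq:closedVir}\\
\cL^\gamma_m\exp(\cF^c+\cF^o)&=0,\quad m\ge-1.\label{eq:openVir}
\end{align}
The genus $0$ part of \eqref{eq:openVir} is the main theorem of \cite{BB19}. The same paper conjectures that \eqref{eq:openVir} holds with $\gamma=\frac34$ for a suitable genus expansion. To our knowledge, this was previously proved only for the theory of a point \cite{BT17}.

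\subsection{The main results}

Our first result removes the semisimplicity of the closed theory from the theorems of \cite{ABB23}. We apply a vertex operator to the closed partition function and take a formal Laplace transform.

\begin{theorem}\label{theorem:1}
Let $\cF^c$ come from an arbitrary CohFT with a flat unit, and let $F^o_{ss}(\torig)\ne0$.
\begin{enumerate}[ 1.]
\item Formula \eqref{eq:construction} defines a genus expansion $\cF^o$ of $\cF^o_0$. It satisfies \eqref{eq:TRR0}--\eqref{eq:dilaton} and the additional equation
\begin{equation}\label{eq:G}
2F^o_{ss}\frac{\d G^o}{\d t^\alpha}=F^o_{ss\alpha}-F^o_{\alpha\nu}\eta^{\nu\rho}F^o_{\rho s},\quad 1\le\alpha\le N+1.
\end{equation}
\item The construction commutes with the actions of the groups $G^o_{N+1,\pm}$, up to an additive constant in genus $1$.
\end{enumerate}
\end{theorem}

The main feature of the construction is that quadratic constraints pass from the closed theory to the open one (Proposition~\ref{proposition:transfer}). This gives our second result.

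\begin{theorem}\label{theorem:2}
In the setting of Theorem~\ref{theorem:1}, suppose that $(\cF^c_0,\cF^o_0)$ is homogeneous with Euler field $E$ and that \eqref{eq:closedVir} holds. Then
\begin{equation}\label{eq:gamma}
\gamma=1-\frac{E^\alpha F^o_{\alpha\nu}\eta^{\nu\rho}F^o_{\rho s}}{2F^o_{ss}}
\end{equation}
is a constant, and $\cF^o$ satisfies the open Virasoro constraints \eqref{eq:openVir} in all genera.
\end{theorem}

The constraints \eqref{eq:closedVir} hold for all generically semisimple homogeneous CohFTs \cite{Giv01,Tel12}, so for these the theorem is unconditional. The rescaling $F^o\mapsto cF^o|_{s\mapsto s/c}$ multiplies $1-\gamma$ by $c^2$. Thus, if $\gamma\ne1$, the value $\frac34$ can be reached by a rescaling. For a fixed $F^o$, however, it has to be replaced by \eqref{eq:gamma}, as the next theorem shows.

Let $\Delta\in\cR$ be the determinant of the trace form of the Frobenius algebra of $F^c$. It vanishes exactly where this algebra is not semisimple. We call a genus expansion \emph{generically tame} if, at the generic point, it has only finitely many nonzero ancestor correlators for each genus and each number of points (see Section~\ref{subsection:generic}). This is a weak form of the usual finite jet property.

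\begin{theorem}\label{theorem:3}
Suppose that $(\cF^c_0,\cF^o_0)$ is homogeneous, that \eqref{eq:closedVir} holds, and that $\Delta$ and $F^o_{ss}$ are nonzero elements of $\cR$ without a common factor. Both may vanish at $\torig$. Then the following conditions are equivalent:
\begin{enumerate}[ (a)]
\item some genus expansion of $\cF^o_0$ satisfies \eqref{eq:TRR1} and \eqref{eq:openVir} for some $\gamma\in\mbC$;
\item $F^o_{ss}$ divides $F^o_{sss}-F^o_{s\nu}\eta^{\nu\rho}F^o_{\rho s}$ in $\cR$.
\end{enumerate}
Every expansion as in (a) satisfies \eqref{eq:G}, and its $\gamma$ is given by \eqref{eq:gamma}. If (b) holds, then, up to an additive constant in genus $1$, there is exactly one generically tame genus expansion satisfying \eqref{eq:TRR0}--\eqref{eq:dilaton} and \eqref{eq:openVir}. For $F^o_{ss}(\torig)\ne0$ it is the expansion of Theorem~\ref{theorem:1}.
\end{theorem}

In Section~\ref{section:examples} we recover $\cF^\PST$ and treat the $A_{r-1}$ singularity at the origin, where $\gamma=\frac{r+1}{2r}$. We also show that the potentials of \cite{ABB23} can violate \eqref{eq:openVir} for every $\gamma$. So the two constructions differ even in the semisimple case.

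\medskip

Several ingredients come from earlier work. The vertex operators have the form used by Givental \cite{Giv03}. Open partition functions were expressed through wave functions by Buryak \cite{Bur16} for the KdV hierarchy, and by Bertola and Yang \cite{BY15} for the Gelfand--Dickey hierarchies. The Laplace transform of a wave function is familiar from topological strings \cite{ADKMV06}, minimal gravity \cite{MR18}, and the $x$--$y$ swap \cite{ABDKS23,Wel24}. Our uniqueness argument adapts the approach of Dubrovin and Zhang \cite{DZ01}. Checking regularity in codimension one follows the strategy of Milanov \cite{Mil14} in the closed theory.

\subsection{Notation and conventions}

\begin{itemize}
\item Repeated Greek indices are summed. The tensors $\eta_{\alpha\beta}$ and $\eta^{\alpha\beta}$ are zero if an index equals $N+1$. The map $\pi$ deletes the last entry of a vector, or the last row and column of a matrix. The matrix of $e_\alpha\circ$ is denoted by $C_\alpha$.
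\item We write $t^\alpha_0=t^\alpha$, $x^\alpha_a:=\eps^{-1}q^\alpha_a$, $p_{\alpha,a}:=\eps\d_{\alpha,a}$, and $p_a:=p_{N+1,a}$. We also set $p_{-1}:=1$ and $p_{-2}:=0$.
\item A power series in infinitely many variables is \emph{tame} if each of its homogeneous components is a polynomial.
\item In Sections \ref{section:genus0}--\ref{section:Virasoro} we allow any ground field $K\supset\mbC$, since we will apply the results at the generic point.
\end{itemize}

\section{Open descendant potentials in genus $0$}\label{section:genus0}

Here we recall the necessary facts about descendant and ancestor potentials. We then write an open ancestor potential as a critical value.

\subsection{Closed potentials}

The total ancestor potential $\cF^{c,\anc}=\sum\eps^{2g-2}\cF^{c,\anc}_g$ of a CohFT is the generating series of the integrals over $\oM_{g,n}$ of its classes times monomials in $\psi$-classes. Put $\tau:=\exp(\cF^{c,\anc})$. A correlator with $\psi_1^{a_1}\cdots\psi_n^{a_n}$ vanishes if $\sum a_i>3g-3+n$, so each $\cF^{c,\anc}_g$ is tame. The string and dilaton equations read
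\begin{gather}
(L_{-1}+c_0)\tau=0,\qquad L_{-1}=\frac12\eta_{\alpha\beta}x^\alpha_0x^\beta_0+\sum_{\alpha\le N,\,a\ge0}x^\alpha_{a+1}p_{\alpha,a},\quad c_0\in K,\label{eq:closedstring}\\
\Big(\sum q^\alpha_a\d_{\alpha,a}+\eps\d_\eps\Big)\tau\in K\tau.\label{eq:closeddilaton}
\end{gather}
The functions $\Omega_{\alpha,a;\beta,b}:=\d_{\alpha,a}\d_{\beta,b}\cF^{c,\anc}_0$ vanish at the origin and satisfy
\begin{align}
d\Omega_{\alpha,a+1;\beta,b}&=\Omega_{\alpha,a;\nu,0}\eta^{\nu\rho}d\Omega_{\rho,0;\beta,b},\label{eq:cTRR}\\
\Omega_{\alpha,a+1;\beta,b}+\Omega_{\alpha,a;\beta,b+1}&=\Omega_{\alpha,a;\nu,0}\eta^{\nu\rho}\Omega_{\rho,0;\beta,b}.\label{eq:cTRR2}
\end{align}
A total descendant potential $\cF^c$ is obtained from $\cF^{c,\anc}$ by an element of the lower triangular Givental group $G^c_{N,-}$ \cite{Giv01}. An additive constant in $\cF^c_1$ plays no role, and we ignore it.

\subsection{Open potentials and group actions}\label{subsection:S}

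We use the following facts from \cite[Sections 2.2, 2.5, and 3.4]{ABB23}. None of them requires semisimplicity.

A solution $(F^c,F^o)$ at the origin has a unique \emph{open ancestor potential} $\cF^{o,\anc}_0$. It satisfies \eqref{eq:TRR0}, has no constant or linear terms, and restricts to $F^o$ up to terms of degree at most one.

The group $G^o_{N+1,-}$ consists of the $(N+1)\times(N+1)$ matrices $S=\Id+\sum_{i\ge1}S_iz^{-i}$ such that $\pi(S)\in G^c_{N,-}$ and $S^\alpha_{N+1}=0$ for $\alpha\le N$. It acts by the operators $\hS:=\exp(\widehat{\log S}^{\,o})$. Such an operator makes the substitution $q(z)\mapsto[S^{-1}q(z)]_+$, where $q(z)=\sum q^\alpha_ae_\alpha z^a$. It then multiplies by the exponential of the sum of a quadratic form in $x^{\le N}_*$ and a linear form in $x^*_*$.

The pairs $(\cF^c_0,\cF^o_0)$ of \emph{closed and open descendant potentials} are the results of this action on pairs of ancestor potentials. The element $S$ is determined by the pair. Namely, put $\cF^\alpha:=\eta^{\alpha\beta}\d_{\beta,0}\cF^c_0$ for $\alpha\le N$, $\cF^{N+1}:=\cF^o_0$, and
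$$
M^\alpha_\beta:=\delta^\alpha_\beta+\sum_{b\ge0}z^{-b-1}\d_{\beta,b}\cF^\alpha\big|_{t^*_{\ge1}=0}.
$$
Then
\begin{equation}\label{eq:M}
S=M(\torig)^{-1},\qquad \frac{\d M}{\d t^\alpha}=z^{-1}C_\alpha M.
\end{equation}
On the subspace $t^*_{\ge1}=0$ the substitution is the translation $t\mapsto t-\torig$.

\subsection{The ancestor potential as a critical value}\label{subsection:critical}

Assume that the pair $(\cF^c_0,\cF^o_0)$ is ancestor and that $F^o_{ss}(0)\ne0$. Then $\lambda=F^o_s(0,\ldots,0,s)$ is a coordinate on the $s$-axis. Define $I_{\alpha,0}\in\lambda K[[\lambda]]$ by
\begin{equation}\label{eq:I}
I_{\alpha,0}\big(F^o_s(0,\ldots,0,s)\big)=F^o_\alpha(0,\ldots,0,s),\quad1\le\alpha\le N+1.
\end{equation}
Define $I_{\alpha,a}$ for all $a\in\mbZ$ by $\d_\lambda I_{\alpha,a}=I_{\alpha,a-1}$, together with $I_{\alpha,a}(0)=0$ for $a\ge0$. For $a\ge0$ we have $I_{\alpha,a}=O(\lambda^{a+1})$ and $I_{N+1,a}=\frac{\lambda^{a+1}}{(a+1)!}$. Set
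$$
h^\alpha_a:=(-1)^{a+1}\eta^{\alpha\beta}I_{\beta,-a-1},\quad a\ge0,\qquad\text{so that}\quad\d_\lambda h^\alpha_a=-h^\alpha_{a+1},
$$
and
$$
W(t^*_*,\lambda):=\sum_{a\ge0}I_{\alpha,a}q^\alpha_a+\sum_{a\ge0}h^\alpha_a\d_{\alpha,a}\cF^c_0.
$$

\begin{lemma}\label{lemma:critical}
The equation $\d_\lambda W=0$ has a unique solution $\lambda=\Lambda(t^*_*)$ with $\Lambda(0)=0$, and
$$
W|_{\lambda=\Lambda}=\cF^o_0,\qquad\Lambda=\d_s\cF^o_0,\qquad\d_\lambda^2W|_{\lambda=\Lambda}=-(\d_s\Lambda)^{-1}.
$$
\end{lemma}

\begin{proof}
On the $s$-axis we have $\d_\lambda W=s-A^\alpha I_{\alpha,0}$ and $A^\alpha F^o_\alpha=s$. Hence $\d_\lambda^2W(0)=-F^o_{ss}(0)^{-1}$. Therefore $\Lambda$ exists and is unique, and it equals $F^o_s$ on the $s$-axis. Since $\d_sW=\lambda$, differentiating the equation $\d_\lambda W|_{\lambda=\Lambda}=0$ in $s$ gives the last formula.

Put $W_{\alpha,a}:=\d_{\alpha,a}W=I_{\alpha,a}+\sum_bh^\beta_b\Omega_{\alpha,a;\beta,b}$. We claim that
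\begin{equation}\label{eq:dW}
dW_{\alpha,a+1}=\Omega_{\alpha,a;\nu,0}\eta^{\nu\rho}dW_{\rho,0}+W_{\alpha,a}d\lambda.
\end{equation}
The $dt^*_*$-components follow from \eqref{eq:cTRR}. For the $d\lambda$-component, we have $\d_\lambda W_{\alpha,a+1}=I_{\alpha,a}-\sum_bh^\beta_{b+1}\Omega_{\alpha,a+1;\beta,b}$, while \eqref{eq:cTRR2} gives
$$
\Omega_{\alpha,a;\nu,0}\eta^{\nu\rho}\d_\lambda W_{\rho,0}=-h^\nu_0\Omega_{\alpha,a;\nu,0}-\sum_{b\ge0}h^\beta_{b+1}(\Omega_{\alpha,a+1;\beta,b}+\Omega_{\alpha,a;\beta,b+1}).
$$
The difference of these expressions is $W_{\alpha,a}$, as claimed.

Let $\cG:=W|_{\lambda=\Lambda}$. Then $\d_{\alpha,a}\cG=W_{\alpha,a}|_{\lambda=\Lambda}$, and in particular $\d_s\cG=\Lambda$. So the restriction of \eqref{eq:dW} to $\lambda=\Lambda$ is relation \eqref{eq:TRR0} for $\cG$. Its exterior derivative for $a=0$ shows that $\cG|_{t^*_{\ge1}=0}$ satisfies \eqref{eq:WDVV}. By \eqref{eq:I}, this function and its first derivatives agree with those of $F^o$ on the $s$-axis. Equation \eqref{eq:WDVV} can be solved for $F^o_{\alpha\beta}$ with $\alpha,\beta\le N$, so induction on the degree in $t^1,\ldots,t^N$ gives $\cG|_{t^*_{\ge1}=0}=F^o$. Finally, neither $\cG$ nor $\cF^o_0$ has linear terms, and \eqref{eq:TRR0} determines all the remaining coefficients by induction on the sum of the descendant indices. Thus $\cG=\cF^o_0$.
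\end{proof}

\section{Open total descendant potentials}\label{section:construction}

In this section we give the construction, show that it transfers quadratic constraints, and prove Theorem~\ref{theorem:1}.

\subsection{The construction}

Let $\cF^c$ and $\cF^o_0$ be as in Theorem~\ref{theorem:1}. Pass to the ancestor potentials using the element $S$ from \eqref{eq:M}, and apply Section~\ref{subsection:critical} to them. Define
$$
\varphi(\lambda):=-\frac12\int_0^\lambda\eta_{\alpha\beta}h^\alpha_0h^\beta_0\,d\lambda,\qquad
\Gamma:=e^{\varphi}\exp\Big(\sum_{a\ge0}I_{\alpha,a}x^\alpha_a\Big)\exp\Big(\sum_{a\ge0}h^\alpha_ap_{\alpha,a}\Big),\qquad\Psi:=\Gamma\tau.
$$
The last factor of $\Gamma$ is the shift $q\mapsto q+\eps h$. By the Taylor formula,
$$
\log(\Psi/\tau)=\eps^{-1}W+B+O(\eps),\qquad B:=\varphi+\frac12\sum_{a,b\ge0}h^\alpha_ah^\beta_b\Omega_{\alpha,a;\beta,b}.
$$
Each coefficient of this expansion is a well defined tame series in $t^*_*$ and $\lambda$, because the $\cF^{c,\anc}_g$ are tame and $I_{\alpha,a}=O(\lambda^{a+1})$.

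Let $\la\,\cdot\,\ra$ be the normalized formal integral over $\lambda$ at the critical point $\Lambda$, as defined in the appendix. We set
\begin{equation}\label{eq:construction}
Z=\exp(\cF^{c,\anc}+\cF^{o,\anc}):=\la\Psi\ra,\qquad\exp(\cF^c+\cF^o):=\hS Z.
\end{equation}
By Lemma~\ref{lemma:critical}, the genus $0$ parts of $\cF^{o,\anc}$ and $\cF^o$ are the given ones, and
\begin{equation}\label{eq:F1}
\cF^{o,\anc}_1=B|_{\lambda=\Lambda}+\frac12\log\frac{\d_s\Lambda}{\d_s\Lambda(0)}.
\end{equation}
All the series $\cF^{o,\anc}_g$ are tame. Their coefficients are universal polynomials in the closed ancestor correlators, the Taylor coefficients of $F^o$, and $F^o_{ss}(\torig)^{-1}$.

\subsection{First properties}

Since $p_a\Psi=\frac{\lambda^{a+1}}{(a+1)!}\Psi$, we have
\begin{equation}\label{eq:pa}
p_aZ=\frac{p_0^{a+1}}{(a+1)!}Z,\quad a\ge0.
\end{equation}
Put $\cL_{-1}:=L_{-1}+\sum_{a\ge-1}x^{N+1}_{a+1}p_a$.

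\begin{lemma}\label{lemma:string}
We have $(\cL_{-1}+c_0)\Psi=\d_\lambda\Psi$, and hence $(\cL_{-1}+c_0)Z=0$.
\end{lemma}

\begin{proof}
Let $\tau_h:=\tau(q+\eps h)$. Evaluating \eqref{eq:closedstring} at $q+\eps h$ and using $\d_\lambda h_a=-h_{a+1}$, we get
$$
(L_{-1}+c_0)\tau_h=\d_\lambda\tau_h-\eta_{\alpha\beta}\Big(x^\alpha_0h^\beta_0+\frac12h^\alpha_0h^\beta_0\Big)\tau_h=\d_\lambda\tau_h+\Big(\sum_{\alpha\le N}I_{\alpha,-1}x^\alpha_0+\varphi'\Big)\tau_h.
$$
The remaining terms of $\cL_{-1}\Psi$ add up to $\big(x^{N+1}_0+\sum_{a\ge0}I_{\alpha,a}x^\alpha_{a+1}\big)\Psi$. Since $I_{N+1,-1}=1$, the total is $\d_\lambda\Psi$. The second claim follows from Lemma~\ref{lemma:integral}.
\end{proof}

\subsection{Transfer of quadratic constraints}

Let $\nabla$ be a derivation of $K$, possibly zero, that kills $\eta$ and $A$. It acts on power series through their coefficients. Let $Q$ be a possibly infinite $K$-linear combination of normally ordered monomials of degree at most two in the $x^\alpha_a$ and $p_{\alpha,a}$. We call $\cD=\nabla+Q$ \emph{admissible} if
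\begin{itemize}
\item $Q$ contains only finitely many monomials of the types $x$ and $xx$;
\item $a-b$ is bounded above on the monomials $x^\alpha_ap_{\beta,b}$ of $Q$;
\item every quadratic monomial of $Q$ that contains $x^{N+1}_a$ has the form $x^{N+1}_ap_{N+1,b}$.
\end{itemize}
Such operators act on tame series. The \emph{closed part} $\cD^c$ is the sum of $\nabla$ and of the quadratic terms of $Q$ without the index $N+1$.

\begin{proposition}\label{proposition:transfer}
Let $\cD$ be an admissible operator such that
\begin{enumerate}[ (i)]
\item $\cD^c\tau\in K\tau$;
\item the coefficient of $\eps^{-1}$ in $Z^{-1}\cD Z$ vanishes;
\item $[\cL_{-1}+c_0,\cD]Z=0$.
\end{enumerate}
Then $\cD Z\in KZ$.
\end{proposition}

Note that condition (ii) involves only the potentials of genus $0$.

\begin{proof}
We call an operator \emph{linear} if it has the form
$$
Y=Y_0+\sum_{\alpha\le N+1,\,a\ge0}Y_{\alpha,a}x^\alpha_a+\sum_{\alpha\le N,\,a\ge0}Y^{\alpha,a}p_{\alpha,a},
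$$
with coefficients in $K[[\lambda]]$ and with $Y_{\alpha,a}\to0$ $\lambda$-adically as $a\to\infty$. We have
$$
\Gamma^{-1}x^\alpha_a\Gamma=x^\alpha_a-h^\alpha_a,\qquad\Gamma^{-1}p_{\alpha,a}\Gamma=p_{\alpha,a}+I_{\alpha,a}.
$$
For $\xi=\nabla$ or $\xi=\d_\lambda$ we also have
$$
\Gamma^{-1}\xi\Gamma=\xi+\xi(\varphi)+\sum\xi(I_{\alpha,a})(x^\alpha_a-h^\alpha_a)+\sum\xi(h^\alpha_a)p_{\alpha,a}.
$$
So $\Gamma^{-1}\cD\Gamma-\cD$ has degree at most one. Its coefficients converge $\lambda$-adically by admissibility and the estimate $I_{\alpha,a}=O(\lambda^{a+1})$. Each quadratic monomial of $\cD-\cD^c$ contains some $p_{N+1,b}$ and therefore kills $\tau$. By (i), we conclude that $\cD\Psi=\Gamma Y'\tau$ for a linear operator $Y'$.

In the same way $\d_\lambda\Psi=\Gamma Y''\tau$, where $Y''$ is linear and $Y''_{N+1,0}=1$. Subtract the total derivative $\d_\lambda(Y'_{N+1,0}\Psi)$ from $\cD\Psi$ and apply Lemma~\ref{lemma:integral}. We obtain
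$$
\cD Z=\la\Gamma Y\tau\ra,\quad\text{where $Y$ is linear and $Y_{N+1,0}=0$}.
$$
It follows that
$$
Z^{-1}\cD Z=\eps^{-1}V|_{\lambda=\Lambda}+O(1),\qquad V:=\sum Y_{\alpha,a}q^\alpha_a+\sum Y^{\alpha,a}\d_{\alpha,a}\cF^{c,\anc}_0.
$$
The series $V$ does not depend on $s$, and $\d_s\Lambda(0)\ne0$. Therefore (ii) forces $V=0$ identically in $\lambda$.

Differentiating $V$ in $t^\alpha_a$ at $t^*_*=0$ gives $Y_{\alpha,a}=0$. Next differentiate $V$ in $t^\beta_0$, and put $t^\alpha_0=wA^\alpha$ and $t^*_{\ge1}=0$. By the closed string equation, the result is
$$
\sum_{a\ge0}Y^{\alpha,a}\eta_{\alpha\beta}\frac{w^{a+1}}{(a+1)!}=0.
$$
Hence $Y^{\alpha,a}=0$, and $\cD Z=\la Y_0\Psi\ra$.

Finally, (iii) and Lemma~\ref{lemma:string} give
$$
0=(\cL_{-1}+c_0)\cD Z=\la Y_0\d_\lambda\Psi\ra=-\la(\d_\lambda Y_0)\Psi\ra.
$$
The leading term in $\eps$ shows that $(\d_\lambda Y_0)|_{\lambda=\Lambda}=0$. Thus $Y_0\in K$.
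\end{proof}

\subsection{Proof of Theorem~\ref{theorem:1}}

The operators $\hS$ preserve \eqref{eq:TRR0}--\eqref{eq:dilaton}. This is checked in \cite[Section 4]{ABB23} by computations that do not use semisimplicity. They also preserve \eqref{eq:G}, since they only translate $G^o$ and the second derivatives of $F^o$. So for Part 1 we may assume that the potentials are ancestor.

Relation \eqref{eq:TRR0} is a property of $\cF^o_0$. Equation \eqref{eq:string} follows from Lemma~\ref{lemma:string} and \eqref{eq:closedstring}. The operator in \eqref{eq:closeddilaton} commutes with $\Gamma$, so it kills $\Psi/\tau$. Lemma~\ref{lemma:integral} then gives \eqref{eq:dilaton}.

The vector field $P_{\alpha,a}$ kills $\Lambda$ by \eqref{eq:TRR0}, and it kills all the $\Omega_{*,*;*,*}$ by \eqref{eq:cTRR}. Hence it kills $B|_{\lambda=\Lambda}$. Moreover,
$$
P_{\alpha,a}\d_s\Lambda=[P_{\alpha,a},\d_s]\Lambda=\d_{\alpha,a}\Lambda\cdot\d_s\Lambda.
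$$
Together with \eqref{eq:F1}, this proves \eqref{eq:TRR1}.

For \eqref{eq:G}, restrict to $t^*_{\ge1}=0$ and put
$$
v^\nu:=-\eta^{\nu\rho}\d_\lambda W_{\rho,0}=h^\nu_0+\sum_{a\ge0}h^\alpha_{a+1}\Omega_{\alpha,a;\rho,0}\eta^{\rho\nu}.
$$
Applying \eqref{eq:cTRR} twice gives the first of the following identities, and \eqref{eq:cTRR2} gives the second:
$$
\d_{\alpha,0}B=\tfrac12F^c_{\alpha\nu\rho}v^\nu v^\rho,\qquad\d_\lambda B=-\tfrac12\eta_{\nu\rho}v^\nu v^\rho.
$$
Differentiating $F^o_\rho=W_{\rho,0}|_{\lambda=\Lambda}$ in $s$ shows that $v^\nu|_{\lambda=\Lambda}=-\eta^{\nu\rho}F^o_{\rho s}/F^o_{ss}$. By the chain rule and \eqref{eq:WDVV},
$$
\frac{\d}{\d t^\alpha}\big(B|_{\lambda=\Lambda}\big)=\frac{\big(F^c_{\alpha\nu\beta}\eta^{\beta\sigma}F^o_{\sigma s}-F^o_{\alpha s}F^o_{\nu s}\big)\eta^{\nu\rho}F^o_{\rho s}}{2(F^o_{ss})^2}=-\frac{F^o_{\alpha\nu}\eta^{\nu\rho}F^o_{\rho s}}{2F^o_{ss}}.
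$$
Adding the derivative of $\frac12\log F^o_{ss}$ gives \eqref{eq:G}. Part 1 is proved.

\medskip

Part 2 holds for $G^o_{N+1,-}$ by definition. Let $r$ belong to the Lie algebra of $G^o_{N+1,+}$, and let $\widehat r^{\,o}$ be its operator from \cite[Section 2.5.2]{ABB23}. Act on the ancestor data $(\tau,\cF^o_0)$ by $e^{\sigma r}$, and let $Z_\sigma$ be the result of our construction for the new data. The action does not change $F^o_{ss}(0)$, so the coefficients of $\log Z_\sigma$ are polynomials in $\sigma$.

The operator $\cD=\d_\sigma-\widehat r^{\,o}$ is admissible over $K(\sigma)$. Conditions (i) and (ii) are the infinitesimal formulas for the closed action and for the open action in genus $0$. By \cite[Lemma 4.1]{ABB23} we have $[\widehat r^{\,o},\cL_{-1}]=\frac12\tr\,r_1$. The same relation in the closed theory gives $\d_\sigma c_0=\frac12\tr\,r_1$, so (iii) holds. By Proposition~\ref{proposition:transfer}, $\d_\sigma Z_\sigma=(\widehat r^{\,o}+c(\sigma))Z_\sigma$ for a polynomial $c(\sigma)$. Hence $Z_1$ and $\exp(\widehat r^{\,o})Z_0$ differ by a constant factor. \qed

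\section{Proof of Theorem~\ref{theorem:2}}\label{section:Virasoro}

\subsection{Homogeneity}

We state the conditions of \cite[Sections 2.2 and 3]{BB19} in matrix form. The data are a number $\delta$, a matrix $\mu=\mathrm{diag}(\mu^1,\ldots,\mu^N,\frac12)$, and an element $R=\sum_{n\ge1}R_nz^{-n}$ of the Lie algebra of $G^o_{N+1,-}$. They satisfy
$$
(\mu^\alpha+\mu^\beta)\eta_{\alpha\beta}=0\ \text{(no sum)},\qquad\mu A=-\tfrac\delta2A,\qquad[\mu,R_n]=nR_n,\qquad R_ne_{N+1}=0.
$$
Put $E:=\big((1-\frac\delta2-\mu)t+R_1A\big)^\alpha\frac{\d}{\d t^\alpha}$, $\cU:=E^\alpha C_\alpha$, and
$$
\ell_0:=z\d_z+\mu+\tfrac12+R,\qquad\ell_m:=z^{-1}(z\ell_0)^{m+1},\quad m\ge-1.
$$
The pair $(\cF^c_0,\cF^o_0)$ is \emph{homogeneous} if
\begin{equation}\label{eq:hom}
M\ell_0M^{-1}=z\d_z+\mu+\tfrac12+z^{-1}\cU.
\end{equation}
Let $u:=\cU^{N+1}_{N+1}=E^\alpha F^o_{\alpha s}$. The last diagonal entry of \eqref{eq:hom} gives $M^{N+1}_{N+1}=e^{u/z}$. It follows that $u=F^o_s$, that $E(F^o_{ss})=\frac{1+\delta}2F^o_{ss}$, and that
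\begin{equation}\label{eq:Sp}
\hS^{-1}p_a\hS=\sum_{j=0}^{a+1}\frac{u(\torig)^j}{j!}p_{a-j}.
\end{equation}

\subsection{The open Virasoro operators}

Consider differential operators $\ell$ in $z$ on $K^{N+1}((z^{-1}))$ with three properties:
\begin{itemize}
\item $\ell$ preserves the subspace $e_{N+1}K((z^{-1}))$;
\item $\ell$ maps $e_{N+1}z^{-1}K[[z^{-1}]]$ into $e_{N+1}z^{-2}K[[z^{-1}]]$;
\item $\pi(\ell)$ is infinitesimally symplectic in the sense of \cite{Giv01}.
\end{itemize}
They form a Lie algebra that contains all the $\ell_m$ and $\log S$. Put
$$
\hJ:=\sum_{a\ge0}x^\alpha_ae_\alpha z^a+\sum_{a\ge0}\eta^{\alpha\beta}p_{\beta,a}e_\alpha(-z)^{-a-1},
$$
and write $(\cdot)^\alpha_a$ for the coefficient of $e_\alpha z^a$. Define
$$
\widehat\ell^{\,c}:=\frac12\sum_{a\in\mbZ}(-1)^{a+1}\eta_{\alpha\beta}:\!(\ell\hJ)^\alpha_a\hJ^\beta_{-a-1}\!:\,,\qquad
\widehat\ell:=\widehat\ell^{\,c}+\sum_{k\ge-1}(\ell\hJ)^{N+1}_kp_k.
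$$
The operator $\widehat\ell^{\,c}$ is the usual quantization. It satisfies $[\widehat\ell^{\,c},\hJ^\alpha_a]=(\ell\hJ)^\alpha_a$ for $\alpha\le N$. With these signs $\hS=\exp(-\widehat{\log S})$, and
$$
L_m=\widehat\ell_m^{\,c}+\frac{\delta_{m,0}}4\tr\Big(\frac14-\mu^2\Big),\qquad
\cL^\gamma_m=\widehat\ell_m+\frac{\delta_{m,0}}4\tr\Big(\frac14-\mu^2\Big)+\gamma(m+1)!\,p_{m-1}.
$$
To compare with \cite{BB19}, note that $\ell_{m+1}=\ell_0z\ell_m$. In the notation of that paper, this recursion gives $\ell_m(e_\alpha z^a)=\sum_j[P_m(\widetilde\mu+a+1,\widetilde R)]_je_\alpha z^{m+a-j}$.

We will use two known results. The first is the relation $[L_m,L_n]=(m-n)L_{m+n}$ \cite{DZ99}. The second is \cite[Theorem 3.4]{BB19}:
\begin{equation}\label{eq:Vir0}
\mathrm{Coef}_{\eps^{-1}}\frac{\cL^\gamma_m\exp(\eps^{-2}\cF^c_0+\eps^{-1}\cF^o_0)}{\exp(\eps^{-2}\cF^c_0+\eps^{-1}\cF^o_0)}=0,\quad m\ge-1.
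\end{equation}
The left-hand side does not depend on $\gamma$.

\begin{lemma}\label{lemma:operators}
\begin{enumerate}[ 1.]
\item For every $\gamma$ we have $[\cL^\gamma_m,\cL^\gamma_n]=(m-n)\cL^\gamma_{m+n}$.
\item Put $\cT:=\cU(\torig)+z(z\d_z+\mu+\frac32)$ and $\ell^\anc_m:=\cT^{m+1}z^{-1}$. Then $\hS^{-1}\cL^\gamma_m\hS-\widehat{\ell^\anc_m}$ is a polynomial of degree at most two in $p_0,p_1,\ldots$, whose coefficients are polynomials in $\gamma$ and the entries of the $S_i$. In particular, $\hS^{-1}\cL^\gamma_m\hS$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_k:=(\ell\hJ)^{N+1}_k=f_k+\sum_{i\ge0}c_{ki}x^{N+1}_i$, where $f_k$ involves only the closed variables. Use primes for the same objects attached to $\ell'$. For $l\ge-1$ we have
$$
[\widehat\ell^{\,c},f'_l]+\sum_{i\ge0}c'_{li}g_i=(\ell'\ell\hJ)^{N+1}_l,
$$
because the second property of $\ell'$ excludes contributions from the $g_i$ with $i<0$. Therefore
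\begin{equation}\label{eq:commutator}
[\widehat\ell,\widehat{\ell'}]=\widehat{[\ell',\ell]}+\mathrm{const}+\sum_{k,l\ge-1}[f_k,f'_l]p_kp_l,
\end{equation}
where the constant comes from the closed commutator and the $[f_k,f'_l]$ are scalars.

1. The relation $[z^{-1},z\ell_0]=1$ gives $[\ell_n,\ell_m]=(m-n)\ell_{m+n}$. Suppose that $\hJ^\alpha_*$ with $\alpha\le N$ enters $(\ell_m\hJ)^{N+1}_*$. Then at least one factor $R_i$ is involved, so $\frac12-\mu^\alpha$ is a positive integer. For two such indices $\mu^\alpha+\mu^\beta\ne0$, and hence $\eta^{\alpha\beta}=0$. Thus the last sum in \eqref{eq:commutator} vanishes, which proves the claim for $\gamma=0$.

For the term with $\gamma$, note that $[\widehat\ell_m,(n+1)!\,p_{n-1}]=-n(n+1)(m+n)!\,p_{m+n-1}$, where the right-hand side is zero for $n\le0$. It remains to use $m(m+1)-n(n+1)=(m-n)(m+n+1)$.

2. Apply \eqref{eq:commutator} to each term of $\hS^{-1}\widehat\ell_m\hS=\exp(\mathrm{ad}\,\widehat{\log S})\widehat\ell_m$. The main terms add up to $\widehat{S^{-1}\ell_mS}$, and $S^{-1}\ell_mS=\ell^\anc_m$ by \eqref{eq:hom}. If $\ell$ and $\ell'$ have degrees $d$ and $d'$ in $z$, the constant in \eqref{eq:commutator} occurs only for $d+d'=0$, and $p_kp_l$ occurs only for $k+l=d+d'-1$. Now $\log S$ lowers the degree, and $[\widehat{\log S},p_k]$ is a combination of $p_{-1},\ldots,p_{k-1}$. So there are only finitely many corrections. The term with $\gamma$ is covered by \eqref{eq:Sp}. Admissibility follows because $\ell^\anc_m$ has components only in degrees $-1,\ldots,m$.
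\end{proof}

\subsection{The constraints}

By \eqref{eq:closedVir} we have $c_0=0$, so $\cL_{-1}$ kills $\hS Z$. The operators $\hS^{-1}\cL^\gamma_m\hS$ satisfy conditions (i) and (ii) of Proposition~\ref{proposition:transfer}, by \eqref{eq:closedVir} and \eqref{eq:Vir0} respectively. The operator $\hS$ commutes with $\cL_{-1}$, and
$$
[\cL_{-1},\cL^\gamma_m]=-(m+1)\cL^\gamma_{m-1}.
$$
So condition (iii) holds as soon as $\cL^\gamma_{m-1}\hS Z=0$.

For $m=0$ we get $\cL^0_0\hS Z=-\gamma\hS Z$ for some $\gamma\in K$. We fix this value of $\gamma$, so that $\cL^\gamma_0\hS Z=0$. Let $m\ge1$, and suppose that $\cL^\gamma_{m-1}\hS Z=0$. The proposition gives $\cL^\gamma_m\hS Z\in K\hS Z$, and therefore
$$
m\cL^\gamma_m\hS Z=[\cL^\gamma_m,\cL^\gamma_0]\hS Z=0.
$$
This proves \eqref{eq:openVir} by induction.

It remains to compute $\gamma$. Subtract the closed constraint from the open one for $m=0$, and take the coefficient of $\eps^0$. This gives $\sum_{a\ge0}(\ell_0q)^\alpha_a\d_{\alpha,a}\cF^o_1+\gamma=0$. At $t^*_{\ge1}=0$ we have
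$$
[\ell_0q]_+=\Big(\mu+\frac12\Big)t-R_1A-\frac{3-\delta}2Az,\qquad A^\alpha\d_{\alpha,1}\cF^o_1=t^\alpha\frac{\d G^o}{\d t^\alpha}+\frac12,
$$
where the second identity is \eqref{eq:dilaton}. Hence
\begin{equation}\label{eq:gamma2}
\gamma=\frac{3-\delta}4+E(G^o).
\end{equation}
Substituting \eqref{eq:G} and $E(F^o_{ss})=\frac{1+\delta}2F^o_{ss}$, we obtain \eqref{eq:gamma}. \qed

\section{Proof of Theorem~\ref{theorem:3}}

We apply Theorems~\ref{theorem:1} and~\ref{theorem:2} at the generic point and prove uniqueness there. We then show that condition (b) excludes poles.

\subsection{The generic point}\label{subsection:generic}

Let $\cO:=\mbC[[\theta^1,\ldots,\theta^{N+1}]]$, and let $K$ be its fraction field. We identify $\cR$ with $\cO$ by evaluation at $\torig+\theta$. Any element of $\cR[[t^*_{\ge1}]]$ can be re-expanded around the $K$-point $\torig+\theta$. Re-expansion is injective and respects all our differential equations. Its image consists of the series with coefficients in $\cO$ that are killed by the derivatives $\nabla_\alpha$ in $\theta^\alpha$ at fixed $t^*_*$.

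The descendant--ancestor formula \cite{KM98,Giv01} (for CohFTs see also \cite{Tel12}) says that the re-expanded $\cF^c$ is a total descendant potential of the shifted CohFT. The correlators of this CohFT lie in $\mbC[[\theta^1,\ldots,\theta^N]]$. The re-expanded $\cF^o_0$ is an open descendant potential with $S=M(\torig+\theta)^{-1}$. By definition, a genus expansion is \emph{generically tame} if it becomes tame in each genus after re-expansion and the application of $\hS^{-1}$.

Since $F^o_{ss}\ne0$ in $K$, Theorems~\ref{theorem:1} and~\ref{theorem:2} apply over $K$. Denote the resulting genus expansion by $\cF^K$ and its ancestor potentials by $\cA_g$. The coefficients of $\cA_0$ lie in $\cO$, and those of every $\cA_g$ lie in $\cO[1/F^o_{ss}]$. The Taylor expansion of \eqref{eq:gamma} at the generic point is constant, so $\gamma\in\mbC$.

\begin{lemma}\label{lemma:flat}
There are $b_\alpha\in K$ such that $\nabla_\alpha\cF^K_g=\delta_{g,1}b_\alpha$. Equivalently,
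\begin{equation}\label{eq:flat}
\frac{\d\cA_g}{\d\theta^\alpha}+\sum_{a\ge0}(C_\alpha)^\beta_\nu q^\nu_{a+1}\d_{\beta,a}\cA_g=\delta_{g,1}b_\alpha,\quad g\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\hS^{-1}\nabla_\alpha\hS=\frac{\d}{\d\theta^\alpha}+\widehat{z^{-1}C_\alpha}$. This operator is admissible and commutes with $\cL_{-1}$. It satisfies (i) and (ii), because $\nabla_\alpha$ kills the re-expansions of $\cF^c$ and $\cF^o_0$. Now apply Proposition~\ref{proposition:transfer}.
\end{proof}

Next consider the coefficient of $\eps^{g-1}$, $g\ge1$, in the equation $Z^{-1}\hS^{-1}\cL^\gamma_m\hS Z=0$. By Lemma~\ref{lemma:operators} it has the form
\begin{equation}\label{eq:loop}
X_m\cA_g=\text{a polynomial over $\cO$ in the derivatives of $\cA_0,\ldots,\cA_{g-1}$ and of the $\cF^{c,\anc}_*$}.
\end{equation}
Here $X_m:=\sum_{a\ge0}(\ell^\anc_mJ)^\alpha_a\d_{\alpha,a}$, and $J$ is obtained from $\hJ$ by the substitution $x^\alpha_a\mapsto q^\alpha_a$, $p_{\alpha,a}\mapsto\d_{\alpha,a}\cF^{c,\anc}_0$. Indeed, a polynomial in the $p_a$ involves $\cA_g$ only from the order $\eps^g$ on. We identify $\d_{\alpha,a}$ with $e_\alpha z^a$. At the origin $J=-zA$, so
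\begin{equation}\label{eq:X0}
X_m(0)=-\cT^{m+1}A.
\end{equation}

Since $\Delta\ne0$, the eigenvalues of $\pi(\cU)$ are canonical coordinates \cite{Dub96} and hence are distinct. The last eigenvalue of $\cU$ is $u=F^o_s$, and it is the only one that depends on $s$. So $\cU$ has simple spectrum over $\overline K$. Its eigenvectors are the idempotents, whose sum is $A$. In this basis the diagonal entries of $\mu$ are $0,\ldots,0,\frac12$, because $\pi(\mu)$ is skew-symmetric with respect to $\eta$. Thus Lemma~\ref{lemma:cyclic} applies to $\cT$, and the vectors $X_m(0)$ span $K^{N+1}[z]/(z^n)$ for every $n$.

\subsection{Necessity and uniqueness}

Suppose that a genus expansion satisfies \eqref{eq:TRR1} and \eqref{eq:openVir} with a constant $\widetilde\gamma$. Let $\widetilde\cA_g$ be its ancestor potentials at the generic point, and let $\omega$ be the differential of $\widetilde\cA_1-\cA_1$ at the origin. By \eqref{eq:TRR1}, $\omega$ vanishes on $zK^{N+1}[z]$. Subtract the two equations \eqref{eq:loop} for $g=1$ at the origin. By \eqref{eq:Sp} and \eqref{eq:X0}, we get $\omega(\cU^{m+1}A)=(\widetilde\gamma-\gamma)(m+1)u^m$. In other words,
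$$
\omega(f(\cU)A)=(\widetilde\gamma-\gamma)f'(u)\quad\text{for every polynomial $f$}.
$$
Taking for $f$ the characteristic polynomial of $\cU$ gives $\widetilde\gamma=\gamma$. Then $\omega=0$, because the vectors $f(\cU)A$ span $K^{N+1}$. So the given expansion satisfies \eqref{eq:G}. The case $\alpha=N+1$ of this equation proves (b).

Suppose now that the expansion is also generically tame and satisfies \eqref{eq:dilaton}. Let $g\ge1$, and assume that $\widetilde\cA_j-\cA_j$ is constant for all $j<g$. By \eqref{eq:loop}, the tame series $\cH:=\widetilde\cA_g-\cA_g$ is killed by all the $X_m$. If $\cH$ were not constant, its lowest nonconstant homogeneous component would be a polynomial killed by all the $X_m(0)$. This contradicts the spanning property. So $\cH$ is constant, and \eqref{eq:dilaton} gives $(g-1)\cH=0$. Uniqueness follows.

\subsection{Reduction to a local statement}

Assume (b). It suffices to prove that the coefficients of all the $\cA_g$ lie in $\cO$. Indeed, $b_\alpha d\theta^\alpha$ is then a closed form over $\cO$, and we can subtract its primitive from $\cF^K_1$. By Lemma~\ref{lemma:flat}, the result is the re-expansion of its value at $\theta=0$. This value is a generically tame genus expansion that satisfies all the required equations. If $F^o_{ss}(\torig)\ne0$, it is the expansion \eqref{eq:construction}, since the latter is given by universal polynomials.

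The ring $\cO$ is factorial. So we fix a prime factor $P$ of $F^o_{ss}$ and prove that the coefficients lie in the discrete valuation ring $\cO_{(P)}$. Let $k$ be the algebraic closure of its residue field, and denote residues by a bar.

By \eqref{eq:WDVV}, $\overline\chi$ is a character of the Frobenius algebra of $F^c$ over $k$. This algebra is semisimple because $P\nmid\Delta$. Hence $\overline\chi=\kappa\,\eta(\mathfrak e,\cdot)$ for a primitive idempotent $\mathfrak e$, where $\kappa:=\eta(\mathfrak e,\mathfrak e)^{-1}$. Condition (b) gives
\begin{equation}\label{eq:kappa}
\overline{F^o_{sss}}=\overline\chi_\nu\eta^{\nu\rho}\overline\chi_\rho=\kappa\ne0.
\end{equation}
Consider the homomorphism
$$
\iota\colon\cO_{(P)}\to k[[y]],\qquad f\mapsto\sum_{n\ge0}\overline{\d_s^nf}\,\frac{y^n}{n!}.
$$
It sends $F^o_{ss}$ to $\kappa y+O(y^2)$, so it is injective and preserves the valuation. We use it to view $K$ as a subfield of $k((y))$, and we call the elements of $k[[y]]$ \emph{regular}. The derivation $\frac{\d}{\d\theta^{N+1}}$ becomes $\d_y$. Elements independent of $s$ go to $k$. In particular, the closed correlators lie in $k$, and $\pi(\cU)$ is a matrix over $k$ with simple spectrum.

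\subsection{A bound on the poles}

\begin{lemma}\label{lemma:bound}
For $g\ge2$, the order of the pole of $\cA_g(0)\in k((y))$ is less than $3g-3$.
\end{lemma}

\begin{proof}
In $k[[y]]$ we have
$$
F^o_\alpha(y)=\overline{F^o_\alpha}+\overline\chi_\alpha y+O(y^2),\qquad F^o_s(y)=\overline u+\tfrac12\kappa y^2+O(y^3).
$$
Definition \eqref{eq:I} becomes $I_{\alpha,0}\big(F^o_s(y+s)-F^o_s(y)\big)=F^o_\alpha(y+s)-F^o_\alpha(y)$. Make the rescaling
$$
\lambda=\kappa y^2w,\qquad\eps=\kappa y^3\hbar,\qquad\text{and put}\quad\xi:=\sqrt{1+2w}.
$$
Below, $O(y)$ stands for an element of $yk[[y,w]]$. The equation $\lambda=F^o_s(y+s)-F^o_s(y)$ gives $s/y=\xi-1+O(y)$. Hence $I_{\alpha,0}=y\big(\overline\chi_\alpha(\xi-1)+O(y)\big)$. Using $A^\alpha\overline\chi_\alpha=1$ and \eqref{eq:kappa}, we find
\begin{gather*}
\eps^{-1}W|_{t^*_*=0}=\hbar^{-1}\Big(w-\frac{\xi^3-1}3+O(y)\Big),\qquad\varphi=-\frac12\log\xi+O(y),\\
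\eps h_a=-\hbar(\kappa y^2)^{1-a}\Big((2a-1)!!\,\xi^{-2a-1}\mathfrak e+O(y)\Big).
\end{gather*}

Consider the term of $\log\big(\tau|_{t=\eps h}/\tau|_{t=0}\big)$ given by a genus $j$ correlator with $\psi_1^{a_1}\cdots\psi_n^{a_n}$. It carries the factor
$$
\hbar^{2j-2+n}\kappa^{1-j}(\kappa y^2)^{3j-3+n-\sum a_i}.
$$
So this term is regular, and it survives at $y=0$ only if $\sum a_i=3j-3+n$. In that case only the degree zero part of the CohFT contributes. Its value on $\mathfrak e^{\otimes n}$ is $\kappa^{j-1}$.

Thus at $y=0$ the integrand $(\Psi/\tau)|_{t^*_*=0}$ reduces to the series $\Phi$ of Lemma~\ref{lemma:Airy}. The normalized integral is unchanged by the rescaling. It commutes with reduction modulo $y$, since the second derivative of the rescaled phase is a unit. Therefore the series $\sum_{g\ge1}(\kappa y^3\hbar)^{g-1}\cA_g(0)$ has regular coefficients and reduces to $\log\la\Phi\ra=0$.
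\end{proof}

\subsection{Absence of poles}

We prove by induction on $g\ge1$ that $\cA_g$ has regular coefficients. Let $X$ be one of the vector fields
\begin{equation}\label{eq:fields}
X_m\quad(m\ge-1),\qquad\d_{N+1,a}-\frac{\Lambda^a}{a!}\d_s\quad(a\ge1),
\end{equation}
where $\Lambda=\d_s\cA_0$. These fields have regular coefficients. By the induction hypothesis, $X\cA_g$ is regular. For the first family this is \eqref{eq:loop}, and for the second it is the coefficient of $\eps^g$ in \eqref{eq:pa}.

The values of the fields \eqref{eq:fields} at the origin are $-\cT^{m+1}A$ and $e_{N+1}z^a$ with $a\ge1$. Apply Lemma~\ref{lemma:cyclic} to $\pi(\cT)$ over $k$. It shows that these values, together with $e_{N+1}$, span the module $k[[y]]^{N+1}[z]/(z^n)$ for every $n$.

\medskip

\emph{The constant term.} We have $\cA_1(0)=0$, so let $g\ge2$. The differential $\omega$ of $\cA_g$ at the origin vanishes on the multiples of $z^n$ for some $n\ge2$. By \eqref{eq:dilaton} and \eqref{eq:flat},
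$$
\omega(zA)=(g-1)\cA_g(0),\qquad\omega(e_{N+1})=\d_y\cA_g(0).
$$
Choose a polynomial $f$ over $k$ such that $f(\pi(\cT))\pi(A)\equiv z\pi(A)\pmod{z^n}$. Then
$$
f(\cT)A\equiv zA+\sum_{a=0}^{n-1}\beta_ae_{N+1}z^a\pmod{z^n},\qquad\beta_a\in k[[y]].
$$
The form $\omega$ is regular on $f(\cT)A$ and on $e_{N+1}z^a$ for $a\ge1$. Hence
\begin{equation}\label{eq:ODE}
(g-1)\cA_g(0)+\beta_0\d_y\cA_g(0)\in k[[y]].
\end{equation}
To find $\beta_0$, apply the character $\chi$ to the identity $f(\cU)A=\beta_0e_{N+1}$. This gives $f(u)=\beta_0F^o_{ss}$. The residue $\overline u=\overline\chi(E)$ is an eigenvalue of $\pi(\cU)$. By Lemma~\ref{lemma:cyclic}, $f(\overline u)=0$ and $f'(\overline u)=\frac23$. Therefore
$$
\beta_0=\frac{\frac23\cdot\frac12\kappa y^2+O(y^3)}{\kappa y+O(y^2)}=\frac y3+O(y^2).
$$
If $\cA_g(0)$ has a pole of order $d>0$, the leading term of \eqref{eq:ODE} gives $d=3g-3$. Lemma~\ref{lemma:bound} excludes this, so $\cA_g(0)$ is regular.

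\medskip

\emph{The remaining terms.} Let $\cA_g^{[j]}$ be the homogeneous component of degree $j$, and suppose that $\cA_g^{[0]},\ldots,\cA_g^{[j]}$ are regular. For each field $X$ in \eqref{eq:fields}, the degree $j$ part of $X\cA_g$ shows that $X(0)\cA_g^{[j+1]}$ is regular. The degree $j$ part of \eqref{eq:flat} with $\alpha=N+1$ shows that $\d_s\cA_g^{[j+1]}$ is regular, unless $(g,j)=(1,0)$. In that case the same conclusion follows from \eqref{eq:G} and (b). Since $\cA_g^{[j+1]}$ is a polynomial, the spanning property implies that all its first derivatives are regular. Hence $\cA_g^{[j+1]}$ is regular. This completes the induction and the proof of Theorem~\ref{theorem:3}. \qed

\section{Further properties of the construction and examples}\label{section:examples}

\subsection{On condition (b)}

Let $F^c$ be semisimple at $\torig$, and let $F^o_{ss}(\torig)=0$. Then (b) is equivalent to the single equality
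$$
F^o_{sss}=F^o_{s\nu}\eta^{\nu\rho}F^o_{\rho s}\quad\text{at the point }\torig.
$$
Indeed, assume this equality. Its right-hand side is nonzero, as in \eqref{eq:kappa}, so the hypersurface $F^o_{ss}=0$ is smooth. Equation \eqref{eq:G} defines a one-form with at most a simple pole along it. This form equals $-b_\alpha d\theta^\alpha$, so it is closed and its residue is constant. The residue is $(F^o_{sss}-F^o_{s\nu}\eta^{\nu\rho}F^o_{\rho s})/(2F^o_{sss})$, which vanishes at $\torig$. This gives (b).

\subsection{Solutions over nonsemisimple Frobenius manifolds}

The condition $F^o_{ss}\ne0$ puts no restriction on $F^c$. For any $F^c$, the linear system
$$
\frac{\d\phi_\beta}{\d t^\alpha}=-F^c_{\alpha\beta\nu}\eta^{\nu\rho}\d_\lambda\phi_\rho,\qquad1\le\alpha,\beta\le N,
$$
is compatible by the closed WDVV equations. Take a solution for which $s:=\sum_{\alpha\le N}A^\alpha\phi_\alpha$ satisfies $\d_\lambda s\ne0$ at the base point. The form $\sum_{\alpha\le N}\phi_\alpha dt^\alpha+\lambda\,ds$ is closed. Its primitive $F^o$ has $F^o_{ss}\ne0$ and satisfies \eqref{eq:WDVV}, which in this case implies all the open WDVV equations. If $F^c$ is homogeneous and $(E+\lambda\d_\lambda)\phi_\beta=(\mu^\beta+\frac12)\phi_\beta$, then $F^o$ is homogeneous too. These are the equations for the periods of a Frobenius manifold \cite{Dub96}. Related constructions appear in \cite{Alc17,Alm26}.

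\subsection{Examples}

\begin{example}
Let $F^c=\frac{(t^1)^3}6$ and $F^o=t^1s+\frac{s^3}6$, with $\torig=0$ and the Kontsevich--Witten potential $\cF^c=\cF^\KW$. Condition (b) holds, and $\gamma=\frac34$. The expansion of Theorem~\ref{theorem:3} satisfies \eqref{eq:pa}, because \eqref{eq:Sp} preserves these equations. By the $\cL_0$-constraint and \eqref{eq:dilaton}, the restriction of $\cF^o_g$ to the $s$-axis is proportional to $s^{3-3g}$. So this restriction is constant for $g=1$ and zero for $g\ge2$. Together with \eqref{eq:openVir}, these properties characterize $\cF^\PST$ up to a constant \cite{PST14,BT17}. Thus we recover $\cF^\PST$.
\end{example}

\begin{example}
For $N=1$ and $a\ne0$, the construction of \cite{ABB23} produces the pair
$$
\big(\cF^\KW(at^1_*,a\eps),\,\cF^\PST(at^1_*,t^2_*,\eps)\big),
$$
expanded at a point with $s\ne0$. Its genus $0$ part is homogeneous, with $\eta=1$ and $F^o=at^1s+\frac{s^3}6$. Moreover $G^o=0$. Equation \eqref{eq:G} for $\alpha=2$ reads $0=1-a^2$. By Theorem~\ref{theorem:3}, for $a^2\ne1$ this pair violates \eqref{eq:openVir} for every $\gamma$. Our construction gives instead $G^o=\frac{1-a^2}2\log s+\mathrm{const}$ and $\gamma=1-\frac{a^2}4$.
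\end{example}

\begin{example}
Consider the $r$-spin CohFT at $\torig=0$. Its Frobenius manifold is that of the $A_{r-1}$ singularity. It has $\delta=\frac{r-2}r$, and for $r\ge3$ it is not semisimple at the origin. There is a homogeneous polynomial solution $F^o$ for which $F^o_s$ is the miniversal deformation of the singularity \cite{BB21}. After a rescaling $F^o\mapsto cF^o|_{s\mapsto s/c}$, the metric is
$$
\eta_{\alpha\beta}=\sum\mathop{\mathrm{Res}}_{F^o_{ss}=0}\frac{F^o_{\alpha s}F^o_{\beta s}}{F^o_{ss}}\,ds.
$$
The idempotent of a simple critical point of $F^o_s$ then has square length $1/F^o_{sss}$. Since $F^o_{ss}$ is irreducible, (b) follows. Also $F^o_{ss}\nmid\Delta$, because $\Delta$ does not depend on $s$. So Theorem~\ref{theorem:3} gives a genus expansion at the origin. The field $E$ vanishes there, and \eqref{eq:gamma2} gives
$$
\gamma=\frac{3-\delta}4=\frac{r+1}{2r}.
$$
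In particular, for $r\ge3$ no genus expansion at the origin satisfies both \eqref{eq:TRR1} and the constraints with $\gamma=\frac34$. We expect our expansion to agree, up to rescaling, with the Gelfand--Dickey wave function of \cite{BY15,BCT22}, but we do not prove this.
\end{example}

\appendix

\section{Technical lemmas}

Let $W\in K[[t^*_*,\lambda]]$ have a nondegenerate critical point $\lambda=\Lambda(t^*_*)$ with $\Lambda(0)=0$. Write
$$
W|_{\lambda=\Lambda+\zeta}=W|_{\lambda=\Lambda}-\tfrac12H\zeta^2+W_3,\qquad W_3=O(\zeta^3).
$$
For $f\in K[[t^*_*,\lambda]]((\eps))$ define
$$
\la e^{W/\eps}f\ra:=e^{W|_{\lambda=\Lambda}/\eps}\Big(\frac{H(0)}H\Big)^{1/2}\exp\Big(\frac{\eps}{2H}\d_\zeta^2\Big)\Big(e^{W_3/\eps}f|_{\lambda=\Lambda+\zeta}\Big)\Big|_{\zeta=0}.
$$
Factors independent of $\lambda$, such as $\tau$, are taken out of the brackets. To leading order in $\eps$, the last factor in this formula is $f|_{\lambda=\Lambda}$.

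\begin{lemma}\label{lemma:integral}
The operation $\la\,\cdot\,\ra$ commutes with $\d_{\alpha,a}$. For $\Phi=e^{W/\eps}f$ and any derivation $\nabla$ of $K$ we have
$$
\la\d_\lambda\Phi\ra=0,\qquad\eps\d_\eps\la\Phi\ra=\la\eps\d_\eps\Phi\ra-\frac12\la\Phi\ra,\qquad\nabla\la\Phi\ra=\la\nabla\Phi\ra+\frac{\nabla H(0)}{2H(0)}\la\Phi\ra.
$$
\end{lemma}

\begin{proof}
In each order these are polynomial identities in $H(0)^{-1}$, finitely many Taylor coefficients of $W$ and $f$, and their derivatives. So it suffices to check them for real polynomial data with $H(0)>0$, depending on parameters. In that case $\la\Phi\ra$ is the Laplace expansion of $\big(\frac{H(0)}{2\pi\eps}\big)^{1/2}\int\Phi\,d\lambda$ near $\Lambda$. The identities follow by integration by parts and by differentiation under the integral sign.
\end{proof}

\begin{lemma}\label{lemma:cyclic}
Let $U=\mathrm{diag}(u_1,\ldots,u_d)$ have distinct entries in a field $k$ of characteristic zero. Let $V$ be a matrix with $V_{ii}\notin\mbZ_{\le0}$, and let $v\in k^d$ have no zero entries. Put $T:=U+z(z\d_z+V)$. Then the vectors $T^jv$, $j\ge0$, span $k^d[z]/(z^n)$ for every $n$. If $f(T)v\equiv zv\pmod{z^2}$ for a polynomial $f$, then $f(u_i)=0$ and $f'(u_i)=V_{ii}^{-1}$ for all $i$.
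\end{lemma}

\begin{proof}
Let $V_0$ be the diagonal part of $V$. The equations $[U,G_{j+1}]+jG_j+VG_j-G_jV_0=0$ with $G_0=\Id$ can be solved recursively. Their off-diagonal parts determine the off-diagonal part of $G_{j+1}$, and for $j\ge1$ their diagonal parts determine the diagonal of $G_j$. The series $G=\sum G_jz^j$ satisfies $G^{-1}TG=U+z(z\d_z+V_0)$.

On the $i$-th summand $k[z]/(z^n)$ this operator acts by $z^j\mapsto u_iz^j+(j+V_{ii})z^{j+1}$. So it is a single Jordan block, and every element with a nonzero constant term is cyclic. The eigenvalues of the blocks are distinct, so $G^{-1}v$ is cyclic. Modulo $z^2$, the operator $G^{-1}f(T)G$ multiplies the $i$-th summand by $f(u_i)+f'(u_i)V_{ii}z$. This gives the last claim.
\end{proof}

Put $\xi:=\sqrt{1+2w}$ and
$$
\psi:=\xi^{-1/2}\exp\Big(-\frac{\xi^3}{3\hbar}+\cF^\KW(t_*,\hbar)\big|_{t_a=-\hbar(2a-1)!!\,\xi^{-2a-1}}\Big)=\xi^{-1/2}e^{-\xi^3/(3\hbar)}\Big(1-\frac{5\hbar}{24\xi^3}+\ldots\Big).
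$$
By Kontsevich's theorem \cite{K92} for matrices of size one, $\psi$ is the asymptotic Airy series (see also \cite[Section 3]{BY15}). That is, $\hbar^2\d_w^2\psi=\xi^2\psi$.

\begin{lemma}\label{lemma:Airy}
Let $\Phi:=e^{(w+1/3)/\hbar}\psi$. Then its normalized integral at $w=0$ is $\la\Phi\ra=1$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo derivatives in $w$. Integrating the Airy equation by parts twice gives $\xi^2\Phi\equiv\Phi$, that is, $w\Phi\equiv0$. Another integration by parts gives
$$
e^{(w+1/3)/\hbar}\xi^2\d_w\psi\equiv-(2+\hbar^{-1})\Phi.
$$
The series $\xi^{1/2}\psi$ depends only on $\hbar/\xi^3$, so $(\xi^2\d_w+3\hbar\d_\hbar+\frac12)\psi=0$. Therefore
$$
3\hbar\d_\hbar\Phi\equiv-\hbar^{-1}\Phi+(2+\hbar^{-1})\Phi-\tfrac12\Phi=\tfrac32\Phi.
$$
By Lemma~\ref{lemma:integral}, $\la\Phi\ra$ does not depend on $\hbar$. Its leading term is $1$.
\end{proof}

\end{document}
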